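\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\bfseries\arabic{enumi}.}}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
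\newcommand{\DD}{{\mathbb D}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\sfB}{{\sf B}}
\newcommand{\sfD}{{\sf D}}
\newcommand{\sfH}{{\sf H}}
\newcommand{\sfM}{{\sf M}}
\newcommand{\sfY}{{\sf Y}}
\newcommand{\sfZ}{{\sf Z}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bul}{\bullet}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\ii}{i}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Gauss-Manin connections in arbitrary rank]
{Gauss-Manin connections for arrangements: \\ Local systems of arbitrary rank}
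\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32S22, 14D05, 52C35, 55N25}
\keywords{hyperplane arrangement, local system, Gauss-Manin connection, matrix weights}

\begin{abstract}
Cohen and Orlik expressed the Gauss-Manin connection of a family of
arrangements, with coefficients in a nonresonant rank one local system,
through the matrices of Aomoto and Kita. We remove both the rank condition
and the nonresonance condition. We show that every complex local system on
the family has matrix weights, which need not commute or satisfy an
integrability condition. The Aomoto-Kita matrices, evaluated at an explicit
finite set of integer translates of these weights, induce the Gauss-Manin
connection in every degree.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}
Consider $n$ ordered hyperplanes $H_j=\{\al_j=0\}$ in $\C^\ell$ and a complex
local system $\LL$ on their complement $\sfM$. If the arrangement moves
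within its combinatorial type $\cT$, carrying $\LL$ along, the groups
$H^q(\sfM;\LL)$ form a flat vector bundle. Its connection, the Gauss-Manin
connection, gives the differential equations for integrals of multivalued
functions branched along the hyperplanes. The hypergeometric equations of
Aomoto and Gelfand \cite{AK,OT} and the Knizhnik-Zamolodchikov equations
\cite{SV} arise in this way.

Most is known when $\LL$ has rank one, and so is given by scalar weights
$\la_1,\dots,\la_n$. For the type $\cG$ of general position, Aomoto and Kita
\cite{AK} found connection matrices $\Omega_\cG(J)$. There is one for each
subset $J$ of $[n+1]=\{1,\dots,n+1\}$ with $\ell+1$ elements, where $n+1$
labels the hyperplane at infinity. Terao \cite{Te} computed the matrices for
types with one dependent set $J$. Cohen and Orlik \cite[Thm.~7.3]{CO2}
treated all types, for weights satisfying the nonresonance condition of
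\cite{STV}. If the minor $\Delta_J$ of the coefficient matrix vanishes to
order $m_J$ along a degeneration of $\cT$, their connection matrix is induced
by $\sum m_J\,\Omega_\cG(J)$ through a surjection
$H^\ell(\cG)\to H^\ell(\cT)$. They went on to study resonant rank one
weights, by means of a noncanonical identification with the terms of a Morse
theoretic complex \cite{CO3}, and eigenvalues \cite{CO4}.

In higher rank, the formulas known to us concern {\em Fuchsian systems}, that
is, flat connections $d+\sum d\log\al_j\otimes\La_j$ on a trivial bundle. In
the nonresonant case their cohomology is computed by the Orlik-Solomon
algebra \cite{ESV,STV}. Gauss-Manin matrices have been found for
one-dimensional fibers in the theory of middle convolution
\cite{DR,Ha,AH,Hi}, and recently for forgetful maps of configuration spaces,
again under a nonresonance condition \cite{MMC}.

In this paper, we extend the Cohen-Orlik formula to {\em all} local systems.
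There are two obstacles. As noted in \cite[Rem.~7.5]{CO2}, a nonabelian local
system is not induced from the torus, so it has no counterpart in general
position. Moreover, by Bolibruch's counterexample to the Riemann-Hilbert
problem \cite{AB}, a local system need not be Fuchsian even when $\ell=1$. We
avoid both by working with auxiliary connections which are not flat.

Sections \ref{sec:prelim} and \ref{sec:moduli} contain the facts we need on
logarithmic forms and on compactifications of a family of arrangements. In
Section \ref{sec:weights}, we define {\em matrix weights} for $\LL$. These
are endomorphisms $\La_1,\dots,\La_{n+1}$ of a finite dimensional space $V$,
with sum zero, such that the flat bundle of $\LL$ is a quotient of the
trivial bundle with fiber $V$ and connection
\[
d+\sum_{j} d\log\al_j\otimes\La_j+\Theta .
\]
Here $\Theta$ is a logarithmic form on the base of the family. This
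connection may have curvature, and $\dim V$ may exceed the rank of $\LL$. We
prove that matrix weights always exist, and that in an algebraic family they
may be taken constant.

Resonance is measured by an integer. For an edge $X$ of the projective
closure, let $n_X$ be the number of hyperplanes containing $X$, and let
$\La_X$ be the sum of their weights. The {\em level} of the weights is the
least $k\ge0$ such that, for every dense edge $X$, no eigenvalue of $\La_X$
is an integer greater than $kn_X$. Weights which are nonresonant in the sense
of \cite{CO2} have level zero. Let
\begin{equation}\label{eq:Pi}
\Pi_k=\{\nu\in\Z^{n+1}\mid \nu_1+\dots+\nu_{n+1}=0,\ \nu_j\ge-k\},
\qquad
W^q_k=\bigoplus_{\nu\in\Pi_k}A^q(\cG)\otimes V,
\end{equation}
where $A^\bul(\cG)$ is the Orlik-Solomon algebra of type $\cG$. Multiplying
the summand indexed by $\nu$ by $\prod\al_j^{\nu_j}$ gives a map
$P:W^\ell_k\to H^\ell(\sfM;\LL)$. We show in Section \ref{sec:resonant} that
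$P$ is onto if the level is at most $k$. In Section \ref{sec:relations}, we
determine its kernel, and the cohomology in lower degrees, by linear
equations among forms whose poles have explicitly bounded order.

In Section \ref{sec:GM}, we write the Aomoto-Kita matrices in a form which
makes sense for matrix weights, see \eqref{eq:AK}. Let $\Omega_\cG(J)$ act on
the summand of $W^\ell_k$ indexed by $\nu$ through the weights $\La_j+\nu_j$,
and let $\ind(\cT)$ be the set of $J$ with $\Delta_J\neq0$. Our results
combine as follows.

\begin{theo}
Let $\LL$ be a complex local system of any rank on a family of arrangements
of type $\cT$, either algebraic or a degeneration over a punctured disk.
After shrinking the base, $\LL$ has matrix weights of finite level. For any
matrix weights of level at most $k$, the following hold.
\begin{enumerate}
\item The map $P$ is surjective on every fiber, and the Gauss-Manin
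connection $\nabla$ in degree $\ell$ is determined by
\[
\nabla\circ P=P\circ\Bigl(d+\Theta+\sum_{J\in\ind(\cT)}
d\log\Delta_J\otimes\Omega_\cG(J)\Bigr).
\]
\item Along a degeneration with parameter $t$, let $m_J$ be the order of
$\Delta_J$ at $t=0$. Then $P$ has a surjective limit $P_0$, and the residue
$\Omega_\cT$ of $\nabla$ is determined by
\[
\Omega_\cT\circ P_0=P_0\circ\Bigl(\Res\Theta+\sum_{J\in\ind(\cT)}
m_J\cdot\Omega_\cG(J)\big|_{t=0}\Bigr).
\]
\item For $q<\ell$, the same formulas for a generic $q$-dimensional section
induce the Gauss-Manin connection on $H^q(\sfM;\LL)$, which is a subquotient
of $W^q_k$.
\end{enumerate}
\end{theo}

\noindent The formula of Cohen and Orlik is the case $V=\C$, $\Theta=0$,
$k=0$ of part 2. More generally, $P$ is combinatorial for every Fuchsian
system of level zero (Corollary \ref{cor:fuchsian}). We do not claim this for
other weights, and our existence proof gives no bound on $\dim V$. Section
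\ref{sec:examples} contains examples, which show in particular that the
translates cannot be omitted.

\section{Preliminary Results}
\label{sec:prelim}
Here we fix one arrangement $\A$. Let $U=\C^{\ell+1}$ and
$S=\C[u_0,\dots,u_\ell]$. Let $\al_1,\dots,\al_{n+1}$ be pairwise
nonproportional linear forms which span $U^*$, with $\al_{n+1}=u_0$. Put
$Q=\prod\al_j$ and $\sfM=\CP^\ell\setminus\{Q=0\}$. The $\al_j$ become
functions on $\sfM$ upon setting $u_0=1$. Write $\al_J=\prod_{j\in J}\al_j$
and $\al^\nu=\prod\al_j^{\nu_j}$.

An {\em edge} is a subspace $X\neq0,U$ of $U$ which is an intersection of
hyperplanes $H_j=\ker\al_j$. Let $[X]=\{j\mid X\subseteq H_j\}$, let $n_X$ be
its cardinality, and let $\rho(X)$ be the codimension of $X$. The edge is
{\em dense} unless there are edges $X_1,X_2$ with $[X]=[X_1]\sqcup[X_2]$ and
$X^\perp=X_1^\perp\oplus X_2^\perp$. We write $\ord_X$ for the order of a
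rational function along $X$. For a vector valued function, it is the least
order of a component.

Let $E$ be the exterior algebra on $a_1,\dots,a_{n+1}$, and let $\partial$ be
the odd derivation with $\partial a_j=1$. If $\partial\phi=0$, then
$\phi=\partial(a_1\phi)$. For $q\le\ell$, put
\[
A^q(\cG)=E^q\cap\ker\partial=\partial E^{q+1}.
\]
This is the degree $q$ part of the exterior algebra on the differences
$a_j-a_{n+1}$. The substitution $a_j\mapsto d\log\al_j$ maps it onto a space
$A^q(\A)$ of forms on $\sfM$. These spaces make up the Orlik-Solomon algebra,
and the kernel of the substitution depends only on the combinatorial type
\cite{OT}. Let $\vol$ be the contraction of $du_0\cdots du_\ell$ with the
Euler field. Then $A^\ell(\A)$ is spanned by the forms $\vol/\al_J$, where
$J$ indexes a basis of $U^*$.

Statements like the next one appear in \cite{Sa,BaS}.

\begin{lem}\label{lem:log}
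Let $Y$ be a smooth projective compactification of $\sfM$ with simple normal
crossing boundary $D$, such that the inclusion of $\sfM$ extends to a morphism
$Y\to\CP^\ell$. Denote by $(N)$ the twist by the pullback of $\cO(N)$. For
$N\ge0$, the sheaf $\Omega^q_Y(\log D)(N)$ has no higher cohomology, and its
space of sections is $S_N\cdot A^q(\A)$.
\end{lem}
\begin{proof}
The case $N=0$ follows from Brieskorn's theorem and the degeneration of the
logarithmic Hodge spectral sequence, see \cite{ESV}. The statement is clear
if $Y$ is a point. We use induction on $\ell$ and then on $N$, for all
arrangements at once. Let $\beta$ be a general linear form, and let
$H\subset Y$ be its zero divisor. By Bertini's theorem, $D+H$ has simple
normal crossings. There is an exact sequence
\[
0\to\Omega^q_Y(\log(D+H))(N-1)\xrightarrow{\ \beta\ }
\Omega^q_Y(\log D)(N)\to\Omega^q_H(\log D|_H)(N)\to0,
\]
see \cite[2.3]{EV}. The inductive hypothesis applies to both outer terms, and
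this gives the vanishing. Sections of the right term lift to
$S_NA^q(\A)$. Sections of the left term lie in
$S_{N-1}\bigl(A^q(\A)+d\log(\beta/\al_1)\wedge A^{q-1}(\A)\bigr)$. If
$\beta=\sum c_j\al_j$, then
$\beta\,d\log(\beta/\al_1)=\sum c_j\al_j\,d\log(\al_j/\al_1)$. So these
sections map into $S_NA^q(\A)$.
\end{proof}

From now on, $Y$ is obtained from $\CP^\ell$ by blowing up the dense edges in
order of increasing dimension. Its boundary $D=\sum D_X$ has simple normal
crossings, with one component for each dense edge \cite[Thm.~3.1]{STV}.

Call an edge $X$ {\em bad} for $g\in S[Q^{-1}]$ if $\ord_Xg<-\rho(X)$. Let
$\cP=\sum_J S\cdot\al_J^{-1}$, where $J$ runs over the sets which index bases
of $U^*$. Elements of $\cP$ have no bad edges.

\begin{cor}\label{cor:bad}
Let $g\in S[Q^{-1}]$ be homogeneous of degree $N-\ell-1$, where $N\ge0$. If
$g$ has no bad edges, then $g\in\cP$.
\end{cor}
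\begin{proof}
The order of $g\vol$ along $D_X$ is $\ord_Xg+\rho(X)-1\ge-1$. So $g\vol$ is a
section of $\Omega^\ell_Y(\log D)(N)$.
\end{proof}

We use two theorems of Deligne \cite[Ch.~II]{De}. First, a flat bundle on the
complement of a normal crossing divisor in a complex manifold extends to a
vector bundle with a logarithmic connection. Second, a local system $\LL$ on
$\sfM$ is the sheaf of horizontal sections of a unique algebraic flat bundle
$(\cE,\nabla)$ with regular singularities, and the complex of algebraic forms
$\Gamma(\sfM,\Omega^\bul\otimes\cE)$ computes $H^*(\sfM;\LL)$.

\section{Moduli Spaces}
\label{sec:moduli}
Let $\bx$ be the $(n+1)\times(\ell+1)$ matrix of coefficients of the forms
$\al_j$, and let $\Delta_J$ be its maximal minor with rows $J$. The
combinatorial type $\cT$ is recorded by the set $\ind(\cT)$ of those $J$ with
$\Delta_J\ne0$, or by its complement $\dep(\cT)$. A {\em family} of type
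$\cT$ is a matrix $\bx$ of functions on a base $\sfB$ which has type $\cT$ at
every point. We allow two kinds.
\begin{itemize}
\item In an {\em algebraic family}, $\sfB$ is a smooth, connected,
quasi-projective variety and the entries are regular. To {\em shrink} $\sfB$
is to replace it by a Zariski open neighborhood of a point, which may be
prescribed arbitrarily.
\item In a {\em degeneration}, $\sfB=\DD\setminus\{0\}$ is a punctured disk
with coordinate $t$, and the entries are holomorphic on $\sfB$ and
meromorphic at $0$. To shrink $\sfB$ is to decrease the radius.
\end{itemize}
The smooth locus of the moduli space of type $\cT$ in \cite{Te,CO2} is
covered by bases of algebraic families. The loops studied in \cite{CO2} bound
degenerations.

The complements $\sfM_\bx$ are the fibers of a map $\pi:\sfM_\sfB\to\sfB$,
which is a locally trivial bundle \cite{Ra}. By a local system on the family
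we mean a local system on $\sfM_\sfB$. The aim of this section is to
compactify $\sfM_\sfB$ so that the logarithmic cotangent bundle is generated
by logarithmic derivatives of units. For the base, we follow Luxton and Qu
\cite[\S3]{LQ}.

\begin{lem}\label{lem:base}
After shrinking, the base of an algebraic family has a smooth projective
compactification $\overline\sfB$ with the following properties. The boundary
has simple normal crossings and supports an ample divisor, and there are
units $g_1,\dots,g_e$ on $\sfB$ such that the forms $d\log g_s$ generate the
logarithmic cotangent bundle of $\overline\sfB$.
\end{lem}
\begin{proof}
Take a smooth projective compactification with simple normal crossing
boundary $\sum G_i$, and let $m=\dim\sfB$. Choose a very ample line bundle
$L$ such that each $L(-G_i)$ is very ample. Choose $h^0(L)+m$ general
sections of $L$ and $m+1$ general sections of each $L(-G_i)$, and add their
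zero divisors to the boundary. The new boundary has simple normal crossings
and misses the prescribed point. Regard all the chosen sections as sections
of $L$, and let the $g_s$ be their quotients.

At most $m$ of the boundary divisors pass through a point $y$. Hence each of
these has some $g_s$ as a local equation at $y$. Also, the general sections
of $L$ which do not vanish at $y$ span $H^0(L)$. Their quotients are units at
$y$ whose differentials span the cotangent space.
\end{proof}

For a degeneration, put $\overline\sfB=\DD$, $e=1$, and $g_1=t$. The
following is a smooth variant of the compactified families of \cite{HKT}.

\begin{prop}\label{prop:compact}
There is a manifold $\sfY$, projective over $\overline\sfB$, which contains
$\sfM_\sfB$ as the complement of a simple normal crossing divisor $\sfD$,
such that $\Omega^1_\sfY(\log\sfD)$ is generated by the forms $d\log\al_j$
and $d\log g_s$. Some divisor $\sfH$ supported on $\sfD$ is ample, or, for a
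degeneration, ample relative to $\DD$. The fibers over $\sfB$ are smooth and
transverse to the strata of $\sfD$.
\end{prop}
\begin{proof}
Embed $\sfM_\sfB$ in $\overline\sfB\times\CP^n$ by setting
$(z_1:\dots:z_{n+1})=(\al_1:\dots:\al_{n+1})$. The boundary of this product
consists of the coordinate hyperplanes and the boundary of $\overline\sfB$.
It supports the divisors of the rational sections $\Delta_J/z_J$,
$J\in\ind(\cT)$, where $z_J=\prod_{j\in J}z_j$. By principalization of
monomial ideals \cite{Go}, we may blow up intersections of pairs of boundary
components until, near each point, one of these divisors is less than or
equal to all the others. Let $\sfZ$ be the resulting manifold. Such blow-ups
preserve the logarithmic cotangent bundle, so that of $\sfZ$ is generated by
the $d\log(z_j/z_{n+1})$ and the $d\log g_s$. They also preserve the
existence of an ample, or relatively ample, divisor supported on the
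boundary.

Let $\sfY$ be the closure of $\sfM_\sfB$ in $\sfZ$. Given $y\in\sfY$, choose
$J$ whose divisor is least near $y$. For $i\in J$ and $j\notin J$, let
$J(i,j)$ be the tuple $J$ with $j$ in place of $i$. The functions
\[
f_j=1-\sum_{i\in J}\frac{\Delta_{J(i,j)}\,z_i}{\Delta_J\,z_j},\qquad j\notin J,
\]
are regular near $y$ by the choice of $J$. By Cramer's rule, they define
$\sfM_\sfB$ away from the boundary. For $p\notin J$, the vector field
$z_p\,\partial/\partial z_p$ lifts to $\sfZ$, where it is tangent to all
strata and all fibers. It sends $f_j$ to $\delta_{pj}(1-f_j)$. So the common
zero set of the $f_j$ is smooth and transverse to every stratum, and the same
holds within each fiber over $\sfB$. In particular, this zero set is the
closure of its part away from the boundary, so it equals $\sfY$ near $y$.
Finally, $\Omega^1_\sfY(\log\sfD)$ is a quotient of the restriction of the
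logarithmic cotangent bundle of $\sfZ$.
\end{proof}

\section{Matrix Weights}
\label{sec:weights}
Let $\LL$ be a local system of rank $r\ge1$ on a family, and let
$(\cE,\nabla)$ be its flat bundle.

\begin{dfn}\label{def:weights}
{\em Matrix weights} for $\LL$ consist of a finite dimensional space $V$,
endomorphisms $\La_1,\dots,\La_{n+1}$ and $C_1,\dots,C_e$ of $V$ with
$\sum\La_j=0$, and a holomorphic surjection $\eps:\cO\otimes V\to\cE$,
algebraic on each fiber, such that
\begin{equation}\label{eq:weights}
\nabla\circ\eps=\eps\circ\Bigl(d+\sum_{j}d\log\al_j\otimes\La_j+\Theta\Bigr),
\qquad \Theta=\sum_s d\log g_s\otimes C_s .
\end{equation}
In an algebraic family, the $g_s$ are units on $\sfB$ and all the
endomorphisms are constant. In a degeneration, $\Theta=C\,dt/t$, and $C$ and
the $\La_j$ are holomorphic functions on $\DD$.
\end{dfn}

No relation among the commutators is assumed. We call the weights
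{\em Fuchsian} if $\dim V=r$. Scalar weights $\la$ give Fuchsian weights with
$V=\C$ and $\Theta=0$. The meridian of $H_j$ then acts by
$\exp(-2\pi\ii\la_j)$, as in \cite{CO2}.

\begin{thm}\label{thm:exist}
After shrinking the base, every local system on a family has matrix weights.
\end{thm}
\begin{proof}
Take $\sfY$, $\sfD$, and $\sfH$ from Proposition \ref{prop:compact}. The
forms $d\log\al_j$, $j\le n$, and $d\log g_s$ give an exact sequence of
vector bundles
\[
0\to\cN\to\cO_\sfY^{\,n+e}\to\Omega^1_\sfY(\log\sfD)\to0.
\]
Extend $\cE$ to a bundle on $\sfY$ with logarithmic connection, and let $\cF$
be its twist by a large multiple of $\sfH$. Since $\sfH$ is supported on
$\sfD$, the bundle $\cF$ is again a logarithmic extension of $\cE$.

Suppose the family is algebraic. By Serre's theorems, $V=H^0(\sfY,\cF)$
generates $\cF$, and $H^1(\sfY,\cN\otimes\cF)=0$. Hence
\[
V^{n+e}\longrightarrow H^0(\sfY,\Omega^1_\sfY(\log\sfD)\otimes\cF)
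\]
is onto. The connection is a $\C$-linear map from $V$ to the space on the
right. Lift it to a linear map $V\to V^{n+e}$, and call the components
$\La_1,\dots,\La_n,C_1,\dots,C_e$. Put $\La_{n+1}=-\sum_{j\le n}\La_j$, and
let $\eps$ be evaluation.

For a degeneration, let $\bar\pi:\sfY\to\DD$ be the projection. We use the
relative form of Serre's theorems, due to Grauert and Remmert
\cite[Ch.~IV, \S2]{BS}. After shrinking, there is a finite dimensional space
$V$ of sections which generates both $\bar\pi_*\cF$ and $\cF$, and
$R^1\bar\pi_*(\cN\otimes\cF)=0$. The same lifting, applied to a basis of $V$
in the stalks at $0$, produces matrices holomorphic in $t$.

In both cases, $\cF$ restricts to a logarithmic extension on each projective
fiber over $\sfB$. So $\eps$ is algebraic on fibers.
\end{proof}

For a single arrangement in $\C^1$, Theorem \ref{thm:exist} says that every
local system is a quotient of a Fuchsian one. Results of this kind go back to
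Bolibruch, see \cite{AB}.

Put $\La_X=\sum_{j\in[X]}\La_j$. The weights have {\em level at most $k$} if,
at every point of $\sfB$,
\begin{equation}\label{eq:level}
\La_X-i\ \text{ is invertible for every dense edge $X$ and every integer }
i>kn_X .
\end{equation}
Fix a Hermitian norm on $V$ and an integer $\tau\ge1$ with $\|\La_j\|\le\tau$
for all $j$. For a degeneration, this is possible after shrinking. Then
$\|\La_X\|\le\tau n_X$, so the level is at most $\tau$.

If $\nu\in\Z^{n+1}$ has sum zero, then $\al^\nu\eps$ satisfies
\eqref{eq:weights} with $\La_j+\nu_j$ in place of $\La_j$. Recall $W^q_h$
from \eqref{eq:Pi}. To an element $\phi\otimes v$ of its summand indexed by
$\nu$, we attach the form $\al^\nu\phi\otimes\eps(v)$, where $a_j$ stands for
$d\log\al_j$. On a fiber $\sfM$, let
\[
K^q_h\subset\Gamma(\sfM,\Omega^q\otimes\cE)
\]
be the image of $W^q_h$. By \eqref{eq:weights}, the $K^\bul_h$ form an
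increasing sequence of finite dimensional subcomplexes. Passing to
cohomology classes defines $P:W^\ell_k\to H^\ell(\sfM;\LL)$.

\section{Resonant Weights}
\label{sec:resonant}
In this section and the next, we work on one fiber. The following theorem
replaces \cite[Thm.~6.5]{CO2}. For Fuchsian weights and $k=0$, it is
contained in \cite[Thm.~4.1]{STV}. The proof given there uses flatness of the
connection on $\cO\otimes V$, so we reduce poles directly.

\begin{thm}\label{thm:onto}
If the weights have level at most $k$, then $P:W^\ell_k\to H^\ell(\sfM;\LL)$
is surjective.
\end{thm}

We need some preparation. Fix $p\in[n+1]$. If $g\in\al_p^{-1}\cP$, then each
bad edge $X$ of $g$ lies in $H_p$ and satisfies $\ord_Xg=-\rho(X)-1$. Let
$X\subseteq H_p$ be an edge. Consider the linear combinations of the
functions $(\al_p\al_I)^{-1}$, where $I\subseteq[X]$ indexes a basis of
$X^\perp$. Let $B_X$ be the space of those combinations which have no bad
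edge properly containing $X$.

Call $T\subset[n+1]$ an {\em $X$-frame} if the $\al_i$, $i\in T$, restrict to
a basis of $X^*$. Let $\xi_T$ be the linear vector field on $U$ with
$\xi_T\al=\al$ for $\al\in X^\perp$ and $\xi_T\al_i=0$ for $i\in T$. Let
$N_X$ be the span of the functions $\beta f/\al_T$, where $\beta\in B_X$,
$f\in S$, and $T$ is an $X$-frame. Clearly $N_X\subseteq\al_p^{-1}\cP$.

\begin{lem}\label{lem:NX}\
\begin{enumerate}
\item If $B_X\ne0$, then $X$ is dense.
\item Every bad edge of an element of $N_X$ is contained in $X$.
\item For $\beta,f,T$ as above and $j\notin[X]$, the function
$(\xi_T\al_j/\al_j)\cdot\beta f/\al_T$ lies in $N_X$, and $X$ is not bad for
it.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $X$ decomposes into $X_1$ and $X_2$, with $p\in[X_1]$. A nonzero
$\beta\in B_X$ is then homogeneous of degree $-\rho(X_1)-1$ in the
coordinates from $X_1^\perp$. So $X_1$ is bad for $\beta$, a contradiction.
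This proves part 1.

For part 2, let $X'$ be an edge not contained in $X$. Let $X''\supsetneq X$
be the intersection of the hyperplanes containing both $X$ and $X'$, possibly
$X''=U$. Write $\beta$ as a polynomial divided by a product of forms $\al_j$,
$j\in[X]$. The denominator has the same order along $X'$ and $X''$. Since
$X'\subseteq X''$, we get $\ord_{X'}\beta\ge\ord_{X''}\beta\ge-\rho(X'')$.
The forms indexed by $T\cap[X']$ are independent modulo $X^\perp$, so
$\rho(X'')+|T\cap[X']|\le\rho(X')$. Thus $X'$ is not bad for $\beta f/\al_T$.

For part 3, write $\al_j=\xi_T\al_j+\sum_{i\in T}c_i\al_i$. Then
\[
\frac{\xi_T\al_j}{\al_j\al_T}=\frac1{\al_T}-\sum_{i\in T}\frac{c_i}{\al_{T(i,j)}},
\]
and $T(i,j)$ is an $X$-frame whenever $c_i\neq0$. The last assertion holds
because $\xi_T\al_j$ vanishes on $X$ and $\al_j$ does not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
For $\kappa\in\Z^{n+1}$ with all $\kappa_j\ge k$, let $F_\kappa$ be the space
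of forms $\eps(\al^{-\kappa}g\vol)$, where $g\in\cP\otimes V$ is homogeneous
of degree $\sum\kappa_j-\ell-1$. Since $\sfM$ is affine, every $\cE$-valued
$\ell$-form lies in some $F_\kappa$. Since the $\al_j$ generate $S$, we have
$F_{(k,\dots,k)}=K^\ell_k$. So it suffices to show that raising one entry
$\kappa_p$ by one produces no new cohomology classes.

Let $g\in\al_p^{-1}\cP\otimes V$ have degree $\sum\kappa_j-\ell-1$. For a
linear vector field $\xi$ and a $V$-valued function $g'$ of this degree, put
\[
D_\xi g'=\xi g'+(\tr\xi)\,g'+\sum_{j=1}^{n+1}\frac{\xi\al_j}{\al_j}(\La_j-\kappa_j)\,g'.
\]
By \eqref{eq:weights} and Cartan's formula, the form
$\eps(\al^{-\kappa}D_\xi g'\vol)=\nabla\iota_\xi\,\eps(\al^{-\kappa}g'\vol)$
is exact. By Corollary \ref{cor:bad}, it is enough to remove the bad edges of
$g$ by subtracting functions of the form $D_\xi g'$.

Let $X$ be a bad edge of $g$ of least codimension. For $z\in X$ lying on no
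$H_j$ with $j\notin[X]$, consider the leading term
\[
\bar g(y,z)=\lim_{s\to0}s^{\rho(X)+1}g(z+sy).
\]
The leading term of $f/(\al_p\al_J)$ is zero unless $I=J\cap[X]$ has
$\rho(X)$ elements. In that case $T=J\setminus I$ is an $X$-frame, and the
leading term is $(\al_p\al_I)^{-1}(y)\cdot(f/\al_T)(z)$. Therefore
\[
\bar g(y,z)=\sum_m\beta_m(y)\cdot(f_m/\al_{T_m})(z),
\]
where each $\beta_m$ is a $V$-valued combination of the functions
$(\al_p\al_I)^{-1}$. We may assume that the $f_m/\al_{T_m}$ are linearly
independent on $X$, and that $f_m$ is a homogeneous polynomial in the
$\al_i$, $i\in T_m$.

We claim that $\beta_m\in B_X\otimes V$. An edge $X'\supsetneq X$ is not bad
for $g$. So the function $\al_{[X]}^2\,g$, which is holomorphic near $z$,
vanishes to order at least $2n_{X'}-\rho(X')$ along $X'$. Since $X'$ is a
linear space through $z$, each homogeneous term of its Taylor series at $z$
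does the same. One such term is $\al_{[X]}^2\,\bar g(\,\cdot\,,z)$. Thus
$\bar g(\,\cdot\,,z)\in B_X\otimes V$ for all $z$, and the claim follows by
linear independence.

As $\bar g\neq0$, the edge $X$ is dense by Lemma \ref{lem:NX}. By
\eqref{eq:level}, the endomorphism $R=\La_X-\sum_{j\in[X]}\kappa_j-1$ is
invertible. Put $g_m=\beta_mf_m/\al_{T_m}$ and $\xi_m=\xi_{T_m}$. Then
$\xi_mg_m=-(\rho(X)+1)g_m$ and $\tr\xi_m=\rho(X)$, so
\[
D_{\xi_m}(R^{-1}g_m)=g_m+\sum_{j\notin[X]}\frac{\xi_m\al_j}{\al_j}
(\La_j-\kappa_j)R^{-1}g_m .
\]
Replace $g$ by $g-\sum_mD_{\xi_m}(R^{-1}g_m)$. By Lemma \ref{lem:NX}, this
changes $g$ by an element of $N_X\otimes V$ and cancels its leading term
along $X$. The new function lies in $\al_p^{-1}\cP\otimes V$, the edge $X$ is
no longer bad, and any new bad edge has greater codimension than $X$. After
finitely many such steps, no bad edges remain.
\end{proof}

\section{Relations}
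\label{sec:relations}
We now bound the poles needed to decide whether a form is exact. With $\tau$
as in Section \ref{sec:weights}, put
\[
c=2r\tau(\ell+1),\qquad b=(\ell+1)c .
\]
For Fuchsian weights, put $c=b=0$ instead.

\begin{thm}\label{thm:relations}
Suppose the weights have level at most $k$, and let $0\le q\le\ell$.
\begin{enumerate}
\item Every class in $H^q(\sfM;\LL)$ is represented by a closed form in
$K^q_{k+b}$.
\item For $h\ge k$, a form in $K^q_h$ is exact if and only if it lies in
$\nabla K^{q-1}_{h+b}$.
\end{enumerate}
In particular,
$H^\ell(\sfM;\LL)=K^\ell_k/(K^\ell_k\cap\nabla K^{\ell-1}_{k+b})$.
\end{thm}

For rank one local systems, finite complexes of forms which compute the
cohomology were given in \cite{Ba,BaS}. Gr\"obner basis algorithms for
general holonomic modules may be found in \cite{OaT}.

The idea of the proof is that $\cE$ is a direct summand of $\cO\otimes V$ up
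to poles of order $c$. To see this, we use the theorem of Brian\c{c}on and
Skoda \cite{BrS}, as is customary in effective division problems \cite{EL}.
We need it in the following form. Let $f,p_1,\dots,p_N$ be germs of
holomorphic functions at $0\in\C^m$. If $\ord f\ge\min_i\ord p_i$ along every
holomorphic arc through $0$, then $f^m\in(p_1,\dots,p_N)$.

\begin{lem}\label{lem:split}
There is an $\cO$-linear right inverse $\sigma$ of $\eps$ on $\sfM$ such that
the entries of the matrix $\sigma\eps$ lie in $Q^{-c}S_{c(n+1)}$.
\end{lem}
\begin{proof}
This is clear for Fuchsian weights. In general, $\eps$ defines a morphism
from $\sfM$ to the Grassmannian of rank $r$ quotients of $V$. Its Pl\"ucker
coordinates give a homogeneous polynomial map $\bp:U\to\bigwedge^rV^*$, whose
components we take to have no common factor. Then $\bp$ has no zeros off
$Q=0$. By \eqref{eq:weights}, the line spanned by $\bp$ is preserved by the
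induced connection. That is,
\[
d\bp+\sum_j d\log\al_j\otimes\hat\La_j\bp=\gamma\otimes\bp,
\]
where $\hat\La_j$ is the infinitesimal action of $\La_j$ on $\bigwedge^rV^*$,
and $\gamma$ is a scalar one-form, regular off $Q=0$. Note that
$\|\hat\La_j\|\le r\tau$.

At a general point of $H_j$ we have $\bp\neq0$. There, the equation shows
that $\bp$ is an eigenvector of $\hat\La_j$, with eigenvalue $\mu_j$ say, and
that $\gamma-\mu_j\,d\log\al_j$ is regular. So
$\gamma-\sum\mu_j\,d\log\al_j$ is a polynomial one-form. It is invariant
under scaling, hence zero.

Let $u(t)$ be an arc through $0\in U$, not contained in $Q=0$. Let $w_j\ge0$
be the order of $\al_j(u(t))$, and let $t^w\bp_0$ be the leading term of
$\bp(u(t))$. Comparing leading terms gives
$w\,\bp_0=\sum w_j(\mu_j-\hat\La_j)\bp_0$. Thus $w\le2r\tau\sum w_j$, which
is the order of $Q^{2r\tau}$ along the arc. Fix a basis $\{v_i\}$ of $V$, and
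let $p_I=\bp(v_I)$ for $|I|=r$. By the Brian\c{c}on-Skoda theorem and
homogeneity, $Q^c=\sum f_Ip_I$ for some homogeneous polynomials $f_I$.

Let $\pi_I(v)=\sum_{i\in I}\bp(v_I^{\,i\to v})\,v_i$, where the superscript
means that $v$ is substituted for $v_i$. By Cramer's rule, $\pi_I$ vanishes
on $\ker\eps$, and $\eps\pi_I=p_I\eps$. Hence $Q^{-c}\sum f_I\pi_I$ factors
as $\sigma\eps$, with $\eps\sigma=1$.
\end{proof}

Let $\jmath:\sfM\to Y$ be the inclusion, and let $D_Q=\sum n_XD_X$ be the
divisor of $Q$ on $Y$. Let $\cF$ be the image of $\cO_Y\otimes V$ in
$\jmath_*\cE$. This sheaf is coherent, but it need not be locally free. For a
divisor $G$ supported on $D$, we have the subcomplex
\[
\cK^\bul(G)=\Omega^\bul_Y(\log D)\otimes\cF(G)\subset
\jmath_*(\Omega^\bul_\sfM\otimes\cE).
\]
Write $\cK^\bul_h=\cK^\bul(hD_Q)$. The usual argument for locally free
extensions \cite[\S2]{EV} carries over.

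\begin{lem}\label{lem:qi}
If the weights have level at most $k$ and $h\ge k$, then the hypercohomology
of $\cK^\bul_h$ is $H^*(\sfM;\LL)$.
\end{lem}
\begin{proof}
The map $\jmath$ is affine, and the union of the $\cK^\bul(G)$ is
$\jmath_*(\Omega^\bul_\sfM\otimes\cE)$. So it suffices to show that
$\cK^\bul(G)/\cK^\bul(G-D_X)$ is acyclic when the coefficient $i$ of $D_X$ in
$G$ exceeds $kn_X$. Take local coordinates adapted to $D$, with
$D_X=\{z=0\}$, and let $\iota$ be contraction with $z\,\partial/\partial z$.
It preserves both complexes. Local sections of $\cK^\bul(G)$ are sums of
terms $z^{-i}\phi\otimes\eps(v)$, where $\phi$ is a section of
$\Omega^\bul_Y(\log D)(G-iD_X)$. Modulo $\cK^\bul(G-D_X)$, equation
\eqref{eq:weights} gives
\[
(\nabla\iota+\iota\nabla)\bigl(z^{-i}\phi\otimes\eps(v)\bigr)\equiv
z^{-i}\phi\otimes\eps\bigl((\La_X-i)v\bigr).
\]
So on the quotient, $\nabla\iota+\iota\nabla$ is annihilated by the
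characteristic polynomial of $\La_X-i$. It is therefore invertible, and it is
homotopic to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relations}]
By Lemma \ref{lem:split}, the inclusion $\cK^p_h\subseteq\cK^p_{h+c}$ factors
through the sheaf $\Omega^p_Y(\log D)((h+c)D_Q)\otimes V$. Since
$\cO_Y(D_Q)\cong\cO_Y(n+1)$, Lemma \ref{lem:log} has two consequences. The
map $H^i(Y,\cK^p_h)\to H^i(Y,\cK^p_{h+c})$ is zero for $i>0$, and
\begin{equation}\label{eq:sandwich}
K^p_h\subseteq\Gamma(\cK^p_h)\subseteq K^p_{h+c}.
\end{equation}

Fix a finite affine cover of $Y$. Let $N_h^\bul$ be the quotient of the total
\v{C}ech complex of $\cK^\bul_h$ by $\Gamma(\cK^\bul_h)$. For $h\ge k$, Lemma
\ref{lem:qi} gives exact sequences
\begin{equation}\label{eq:les}
H^{q-1}(N_h^\bul)\to H^q(\Gamma(\cK^\bul_h))\to H^q(\sfM;\LL)\to H^q(N_h^\bul),
\end{equation}
which are compatible as $h$ increases. Filter $N^\bul_h$ by form degree. In
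the resulting spectral sequence, $E_1^{p,i}=H^i(Y,\cK^p_h)$ for
$1\le i\le\ell$, and the other terms vanish. So $H^q(N^\bul_h)$ has a
filtration whose graded pieces vanish unless $q-\ell\le p\le q-1$. The map to
$H^q(N^\bul_{h+c})$ is zero on these pieces. Composing $\ell$ such maps, we
find that $H^*(N^\bul_h)\to H^*(N^\bul_{h+\ell c})$ is zero.

By \eqref{eq:les}, every class in $H^q(\sfM;\LL)$ comes from
$\Gamma(\cK^\bul_{k+\ell c})$, and every exact form in $\Gamma(\cK^q_h)$ has
a primitive in $\Gamma(\cK^{q-1}_{h+\ell c})$. Now apply \eqref{eq:sandwich}.
The final assertion of the theorem follows from part 2 and Theorem
\ref{thm:onto}.
\end{proof}

\section{Gauss-Manin Connections}
\label{sec:GM}
We return to a family, with matrix weights of level at most $k$. Let $\bH^q$
be the flat bundle on $\sfB$ with fibers $H^q(\sfM_\bx;\LL)$, and denote its
Gauss-Manin connection by $\nabla$. Let $\cI$ be the ideal of forms on
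$\sfM_\sfB$ generated by the two-forms of $\sfB$. We use the standard
description of this connection \cite{KO}. If $\phi$ is an $\cE$-valued
$\ell$-form on $\sfM_\sfB$, and $\theta_i$ are one-forms on $\sfB$, then
\begin{equation}\label{eq:KO}
\nabla\phi\equiv\sum\theta_i\wedge\phi_i \pmod{\cI}
\quad\Longrightarrow\quad
\nabla[\phi]=\sum\theta_i\otimes[\phi_i].
\end{equation}

Let $a_\La=\sum a_j\otimes\La_j$ act on $E\otimes V$ by left multiplication.
Since the weights have sum zero, it anticommutes with $\partial$. For
$J\subseteq[n+1]$ with $|J|=\ell+1$, let $\pr_J$ be the projection of
$E\otimes V$ onto $a_J\otimes V$ which kills the other monomials. Define
\begin{equation}\label{eq:AK}
\Omega_\cG(J;\La)=\partial\circ\pr_J\circ\,a_\La\in\End\bigl(A^\ell(\cG)\otimes V\bigr),
\qquad
\Omega_\cG(J)=\bigoplus_{\nu\in\Pi_k}\Omega_\cG(J;\La+\nu).
\end{equation}
For scalar weights, $\Omega_\cG(J;\la)$ is the top degree part of the
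endomorphism in \cite[Def.~4.1]{CO3}. It induces the Aomoto-Kita matrix on
$H^\ell(\cG)=A^\ell(\cG)/a_\la A^{\ell-1}(\cG)$. For noncommuting weights
$a_\La^2\ne0$, and we do not pass to this quotient.

Put $\theta_J=d\log\Delta_J$ for $J\in\ind(\cT)$, and $\theta_J=0$ for
$J\in\dep(\cT)$. For $\psi\in E$, let $\langle\psi\rangle$ be the form on
$\sfM_\sfB$ obtained by substituting the total differential $d\log\al_j$ for
$a_j$. The next identity is the one behind the calculation of Aomoto and
Kita, adapted to an arbitrary type.

\begin{lem}\label{lem:key}
If $\psi\in E^{\ell+1}$ and $\partial\psi=0$, then
$\langle\psi\rangle\equiv\sum_J\theta_J\wedge\langle\partial\pr_J\psi\rangle$
modulo $\cI$.
\end{lem}
\begin{proof}
By linearity, we may take $\psi=\partial a_T$, where
$T=(j_0,\dots,j_{\ell+1})$. Let $T_p$ be $T$ with $j_p$ omitted. We must show
that
\begin{equation}\label{eq:circuit}
\langle\partial a_T\rangle\equiv\sum_p(-1)^p\,\theta_{T_p}\wedge
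\langle\partial a_{T_p}\rangle \pmod\cI .
\end{equation}
Suppose first that all $\Delta_{T_p}$ vanish. Then the left side is the
product of the $\ell+1$ forms $d\log(\al_{j_p}/\al_{j_0})$, whose
restrictions to a fiber span a space of dimension at most $\ell-1$ at each
point. So it lies in $\cI$.

Otherwise, choose $m$ with $\Delta_{T_m}\neq0$. The functions
$z_p=(-1)^p\Delta_{T_p}\al_{j_p}$ have sum zero. Hence the product of the
forms $d\log(z_p/z_m)$, taken over those $p\ne m$ with $z_p\ne0$, vanishes.
Extend $\partial$ to an odd derivation of $\Omega^\bul_\sfB\otimes E$ which
is zero on $\Omega^\bul_\sfB$, and let $y_p=a_{j_p}+\theta_{T_p}$. Since
$\partial y_p=1$, we have
\[
\partial(y_0\cdots y_{\ell+1})=\pm\prod_{p\ne m}(y_p-y_m).
\]
The corresponding form on $\sfM_\sfB$ has the above product as a factor, so
it is zero. On the other hand,
$y_0\cdots y_{\ell+1}\equiv a_T+\sum(-1)^p\theta_{T_p}a_{T_p}$ modulo
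two-forms of $\sfB$. Applying $\partial$ gives \eqref{eq:circuit}.
\end{proof}

\begin{thm}\label{thm:GM}
Give the trivial bundle over $\sfB$ with fiber $W^\ell_k$ the connection
\begin{equation}\label{eq:cover}
\widetilde\nabla=d+\Theta+\sum_{J\in\ind(\cT)}d\log\Delta_J\otimes\Omega_\cG(J).
\end{equation}
Then $P$ maps this bundle onto $\bH^\ell$, and
$\nabla\circ P=P\circ\widetilde\nabla$.
\end{thm}
\begin{proof}
Surjectivity is Theorem \ref{thm:onto}. It suffices to check the equation on
a constant section $\phi\otimes v$ of one summand. Replacing $\eps$ by
$\al^\nu\eps$, we may assume that $\nu=0$. The form $\langle\phi\rangle$ is
closed, so \eqref{eq:weights} gives
\[
\nabla\,\eps\langle\phi\otimes v\rangle=\eps\langle a_\La(\phi\otimes v)\rangle
+\eps\bigl(\Theta\wedge\langle\phi\otimes v\rangle\bigr).
\]
Now $\partial a_\La(\phi\otimes v)=-a_\La(\partial\phi\otimes v)=0$. Apply
Lemma \ref{lem:key} to each component of $a_\La(\phi\otimes v)$. The first
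term on the right is then congruent to
$\sum\theta_J\wedge\eps\langle\Omega_\cG(J;\La)(\phi\otimes v)\rangle$ modulo
$\cI$. The result follows from \eqref{eq:KO}.
\end{proof}

To treat a degree $q\le\ell$, choose a general $q$-dimensional affine
subspace $F\subseteq\C^\ell$. After shrinking $\sfB$, its projective closure
is transverse to all edges in all fibers. The sections by $F$ form a family
whose dense edges correspond to the dense edges of codimension at most $q$.
The weights restrict to this family, and still have level at most $k$. Let
$\widetilde\nabla^q$ and $P^q:W^q_k\to H^q(\sfM_\bx\cap F;\LL)$ be the
connection and the surjection which Theorem \ref{thm:GM} provides for it.
Thus $J$ now has $q+1$ elements, and $\Delta_J$ is a minor of the restricted
forms. (For $q=0$, the theorem reduces to \eqref{eq:weights}.)

By the Lefschetz theorem \cite[Part II]{GM}, the pair
$(\sfM_\bx,\sfM_\bx\cap F)$ is $q$-connected. So restriction identifies
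$\bH^q$ with a flat subbundle of the target of $P^q$. Let $\bZ^q$ be its
preimage. We obtain the following.

\begin{cor}\label{cor:lower}
The bundle $\bZ^q$ is preserved by $\widetilde\nabla^q$, and the surjection
$P^q:\bZ^q\to\bH^q$ carries $\widetilde\nabla^q$ to the Gauss-Manin
connection.
\end{cor}

Theorem \ref{thm:relations} describes the fibers of these bundles by finitely
many linear equations. An element of $W^q_k$ lies in $\ker P^q$ if and only
if its form lies in $\nabla K^{q-1}_{k+b}$, computed on the section. It lies
in $\bZ^q$ if and only if its form is the restriction of a closed form in
$K^q_{k+b}$, modulo $\nabla K^{q-1}_{k+2b}$ on the section.

Now consider a degeneration, and let $m_J$ be the order of $\Delta_J$ at
$t=0$. If $\bx$ is holomorphic at $0$, with limit of type $\cT'$, and
$q=\ell$, then $m_J$ is nonzero only for $J\in\dep(\cT')\setminus\dep(\cT)$.
For the loops of \cite{CO2}, these are the multiplicities used there.

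\begin{thm}\label{thm:main}
For a degeneration, the subspaces $\ker P^q_t\subseteq\bZ^q_t$ of $W^q_k$
have limits $N_0\subseteq Z_0$ as $t\to0$. Let $P_0:Z_0\to Z_0/N_0$ be the
projection. The bundle $\bH^q$ has an extension to $\DD$, with fiber
$Z_0/N_0$ at $0$, on which the Gauss-Manin connection has at most a simple
pole. Its residue $\Omega_\cT$ is determined by
\[
\Omega_\cT\circ P_0=P_0\circ\Bigl(C(0)+\sum_{\Delta_J\neq0}m_J\cdot
\Omega_\cG(J)\big|_{t=0}\Bigr).
\]
For $q=\ell$, we have $Z_0=W^\ell_k$.
\end{thm}
\begin{proof}
By \eqref{eq:cover}, the connection $\widetilde\nabla^q$ has at most a simple
pole, and its residue is the endomorphism in parentheses. A subbundle over
the punctured disk preserved by $\widetilde\nabla^q$ is spanned by the
columns of a matrix $\Phi(t)$ of multivalued horizontal sections. For a
suitable constant matrix $R$, the product $\Phi(t)t^{R}$ is single valued. It
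has moderate growth, so it is meromorphic. Hence the subbundle extends to a
subbundle over $\DD$. By continuity, the extension is preserved by covariant
differentiation along $t\,\partial/\partial t$. Apply this to $\ker P^q$ and
$\bZ^q$, and take the quotient.
\end{proof}

This completes the proof of the theorem in the introduction. If the
degeneration is a meromorphic arc in the base of an algebraic family, we may
use the constant weights of that family. Then
$C(0)=\sum\ord(g_s)\,C_s$, and one finite set of matrices serves for all
arcs.

\begin{cor}\label{cor:fuchsian}
Suppose the weights are Fuchsian of level zero, and the $\La_j$ are constant.
Then $\bH^\ell$ is the trivial bundle with fiber
\[
H^\ell(\cT;\La)=\bigl(A^\ell(\cT)\otimes V\bigr)\big/
a_\La\bigl(A^{\ell-1}(\cT)\otimes V\bigr),
\]
where $A^\bul(\cT)$ is the Orlik-Solomon algebra of type $\cT$. In Theorems
\ref{thm:GM} and \ref{thm:main}, $P=P_0$ is the natural projection of
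$A^\ell(\cG)\otimes V$ onto this space.
\end{cor}
\begin{proof}
Take $k=b=0$ in Theorem \ref{thm:relations}, or use \cite[Thm.~4.1]{STV}.
\end{proof}

For scalar weights, $P$ factors through $H^\ell(\cG)$. In the
$\beta$\textbf{nbc} bases, Theorem \ref{thm:main} then becomes the matrix
equation of \cite[Thm.~7.3]{CO2}.

In \cite{CO2}, a connection matrix is also regarded as a logarithm of the
monodromy. This needs care when two eigenvalues differ by a nonzero integer,
see Example \ref{exm:gauss}. Since \eqref{eq:cover} gives the whole
connection, the classical theory of regular singular points recovers the
monodromy in all cases. Let $\overline H$ be the module of formal sections at
$0$ of the extension in Theorem \ref{thm:main}, and let
$\delta=\nabla_{t\,\partial/\partial t}$. Let $h$ be the largest integer
which is a difference of eigenvalues of $\Omega_\cT$. Let $\Sigma$ be the set
of eigenvalues $\mu$ such that none of $\mu+1,\mu+2,\dots$ is an eigenvalue.

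\begin{prop}\label{prop:monodromy}
Let $H_\Sigma\subseteq\overline H/t^{h+1}\overline H$ be the sum of the
generalized eigenspaces of $\delta$ with eigenvalues in $\Sigma$. The
monodromy of $\bH^q$ is conjugate to $\exp(-2\pi\ii\,\delta|_{H_\Sigma})$. If
$h=0$, this is $\exp(-2\pi\ii\,\Omega_\cT)$.
\end{prop}
\begin{proof}
The operator $\delta$ acts on $t^i\overline H/t^{i+1}\overline H$ as
$\Omega_\cT+i$. So $\dim H_\Sigma$ is the rank of $\bH^q$. For $i>h$, no
eigenvalue of $\Omega_\cT+i$ lies in $\Sigma$. Hence $H_\Sigma$ lifts
uniquely to a $\delta$-stable subspace of $\overline H$. The spectra of
$\delta$ on the spaces $t^iH_\Sigma$ are pairwise disjoint, so a basis of
$H_\Sigma$ is independent over $\C((t))$. In this basis, the connection has
the constant matrix $\delta|_{H_\Sigma}\,dt/t$. Formally isomorphic regular
singular connections have conjugate monodromies.
\end{proof}

\begin{rem}
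The extension in Theorem \ref{thm:main}, and with it $\Omega_\cT$, depends on
the choice of weights. This happens already in rank one, where the weights
may be translated by integers. We have not decided whether every local system
has matrix weights for which the connection on $\cO\otimes V$ is flat. None
of the results above requires this.
\end{rem}

\section{Examples}
\label{sec:examples}
We write $\omega_j=d\log\al_j$.

\begin{exm}[Noncommuting weights]
Let
\[
\al_1=u_1,\quad \al_2=u_2,\quad \al_3=u_1-u_2,\quad \al_4=1+xu_1+yu_2,
\]
where $xy(x+y)\neq0$. This family has the type of \cite[Ex.~8.2]{CO2}, with
$\dep(\cT)=\{123\}$. Up to sign, the nonconstant minors are $\Delta_{145}=y$,
$\Delta_{245}=x$, and $\Delta_{345}=x+y$. Take any $\La_1,\La_2,\La_3$ whose
sum is a scalar $\mu\neq0$, take $\La_4=\la$ scalar, and take $\Theta=0$.
This is a Fuchsian system, since
$(\omega_1-\omega_3)\wedge(\omega_2-\omega_3)=0$. Assume it has level zero.

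Put $\phi_i=\omega_i\wedge\omega_4$ for $i=1,2,3$. In $H^2(\cT;\La)$, the
relations $a_\La((\omega_i-\omega_3)\otimes v)=0$ express
$\omega_i\wedge\omega_3\otimes v$ through the $\phi_j\otimes v$. It follows
that $H^2(\cT;\La)$ is the quotient of $\bigoplus\phi_i\otimes V$ by the
elements $\sum\phi_j\otimes\La_jv$. From \eqref{eq:AK},
\[
\Omega_\cG(j45)(\phi_i\otimes v)=\phi_j\otimes(\La_j-\delta_{ij}\,\mu)\,v,
\qquad 1\le i,j\le3 .
\]
These are convolution matrices in the sense of \cite{DR}. The Gauss-Manin
connection form is induced by
\[
\frac{dy}{y}\otimes\Omega_\cG(145)+\frac{dx}{x}\otimes\Omega_\cG(245)
+\frac{d(x+y)}{x+y}\otimes\Omega_\cG(345).
\]
For scalar weights, put $\eta_{i,4}=\la_i\la_4\phi_i$. The residue along
$x+y=0$ sends $\eta_{2,4}$ to $\la_2\eta_{3,4}$ and $\eta_{3,4}$ to
$-(\la_1+\la_2)\eta_{3,4}$. This is the matrix $\Omega_\cT(\cT_1)$ of
\cite{CO2}.
\end{exm}

\begin{exm}[The bounds]
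Let $\ell=1$, $\al_1=u$, and $\al_2=u-1$, and let $w$ be a positive integer.

The scalar weights $(w,\la,-w-\la)$, with $\la\notin\Z$, have level $w$. The
residue of $u^w(1-u)^\la\phi$ at $u=0$ defines a nonzero functional on
$H^1(\sfM;\LL)$. It vanishes for $\phi\in K^1_k$ when $k<w$. So here $P$ is
surjective exactly when $k$ is at least the level.

Next take a rank one local system with nonintegral weights
$\la_1,\la_2,\la_3$, and present it by the two generators $1$ and $u^w$. The
resulting diagonal matrix weights have level zero, and $\tau=w+O(1)$. If
$3h+1<w$, then $K^\bul_h$ is the direct sum of the complexes of the two
generators. So $H^1(K^\bul_0)\to H^1(K^\bul_h)$ is an isomorphism of
two-dimensional spaces, whereas $\dim H^1(\sfM;\LL)=1$. Thus any valid
constant $b$ in Theorem \ref{thm:relations} satisfies $3b+1\ge w$, and the
linear growth of $b$ in $\tau$ is necessary. We do not claim that the
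dependence of $b$ on $r$ and $\ell$ is optimal.
\end{exm}

\begin{exm}[Residue and monodromy]\label{exm:gauss}
Let $\al_1=u$, $\al_2=u-t$, and $\al_3=u-1$, with nonintegral scalar weights
such that $\la_1+\la_2=1$. These weights are nonresonant in the sense of
\cite{CO2}. The classes $\psi=\omega_1-\omega_2$ and $\omega_3$ form a basis
of $H^1$. By Theorem \ref{thm:GM},
\[
\delta\psi=\psi-t\la_3\bigl(\la_1\psi+(1+\la_3)\,\omega_3\bigr)+O(t^2),
\qquad \delta\omega_3=O(t).
\]
So $\Omega_\cT$ has eigenvalues $1$ and $0$, and
$\exp(-2\pi\ii\,\Omega_\cT)$ is the identity. In Proposition
\ref{prop:monodromy}, $H_\Sigma$ has basis $\psi'=(1+\la_1\la_3t)\psi$ and
$t\omega_3$, and
\[
\delta\psi'=\psi'-\la_3(1+\la_3)\,t\omega_3,\qquad
\delta(t\omega_3)=t\omega_3 .
\]
The monodromy is therefore a nontrivial unipotent matrix. This is the
familiar logarithmic case of the Gauss hypergeometric equation.
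\end{exm}

\end{document}
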